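\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\begin{center}
{\LARGE Instability by linear approximation on time scales:\\[2mm]
a proof without rotations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Kryzhevich and Nazarov that relates stability by linear
approximation on a time scale to the sign of the central upper exponent. The proof rests on one
observation: the upper envelope of the norms of solutions of all slightly perturbed systems is
itself a majorant of the kind used to define this exponent. No reduction to differential
equations, no rotations and no block formula for the exponent are needed. The destabilizing
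perturbations are continuous, tend to zero at infinity, and are real if the system is real.
\end{abstract}

\section{Introduction}

A dynamic equation on a time scale is an evolution law whose time runs through a closed subset
$\T$ of the real line. Differential and difference equations correspond to $\T=\R$ and
$\T=\mathbb Z$; see [1] for the general theory. We consider a linear system $x^\Delta=A(t)x$ and
ask whether its stability survives small perturbations.

For differential equations the answer is given by the central upper exponent $\chi$ of Vinograd
[2,3]. Up to an arbitrarily small error, it bounds the Lyapunov exponents of all nearby systems.
Millionshchikov [4] proved by his method of rotations that this bound is attained. Perturbations
vanishing at infinity were studied by Sergeev [5], and nonlinear ones by Kryzhevich [6]. A
discrete-time account of the rotation method is given by Czornik, Kitzing and Siegmund [7].

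Kryzhevich and Nazarov [8] extended this theory to time scales. For a bounded, uniformly
regressive matrix $A$, their main result (Theorems 4.4, 6.1, 6.3 and 6.4 of [8]) says the following.
\begin{enumerate}
\item If $\chi<0$, the zero solution is asymptotically stable under all small perturbations.
\item If $\chi>0$, or if $\chi=0$ and the gaps of $\T$ are bounded, then there are arbitrarily
small linear perturbations that make the system unstable.
\item In the same cases, instability can be caused by a perturbation with zero linear part.
\end{enumerate}

The difficulty lies in the last two statements. In [8] the system is embedded in a differential
system by means of matrix logarithms. The exponent is expressed through norms of transition
matrices over long blocks of time. The blocks are subdivided, two rotations are made in each
block, and the rotations are moved out of long gaps. Finally, the perturbation is carried back
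to $\T$ by a nonlinear operator, which has to be shown to be Lipschitz.

Our idea is to use the definition of $\chi$ directly. Roughly, $\chi$ is the least growth rate
of a function $w$ such that the fundamental matrix satisfies $|\Phi(t,r)|\le Cw(t)/w(r)$ for
$t\ge r$. Let $M(t)$ be the largest norm that a solution with given initial data can reach at
time $t$ under perturbations of size $\delta$. Starting at time $r$, such a perturbation can
change a solution $y$ into either of $y\pm v$, for any small $v$. By the triangle inequality,
\[
|\Phi(t,r)|\le C\,M(t)/M(r).
\]
So $M$ is one of the competing functions $w$, and it grows at rate at least $\chi$. The argument
is the same for bounded and unbounded gaps.

Several ingredients have precedents. That a small change of a vector captures a fixed fraction
of the norm of a transition matrix is the core of the rotation method; see [4] and the form
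used in [7]. On $\R$ or $\mathbb Z$ that estimate allows a proof with one rotation per block. Such a
proof still needs the block formula and a choice of block length, and both disappear here.
Izobov's recursive formula for the $\sigma$-exponent [9] has the same dynamic programming
character as our inequality for $M$. Taking a supremum over all admissible evolutions is also
the idea behind the norms of Rota and Strang [10]. The exponential shift for $\chi=0$ and the
use of cut-off functions for statement 3 follow [8]. The step that we have not found in the
literature is to insert the envelope $M$ into the definition of $\chi$.

Section 2 collects textbook facts, which are the only results we use without proof. Section 3
defines the central upper exponent. The formula printed in [8] needs a correction there, since
statements 2 and 3 are false if it is read literally. Statement 1 is proved in Section 4, the
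envelope is studied in Section 5, and statements 2 and 3 are deduced in Section 6. The results
of [8] on Lyapunov and Chetaev functions form a separate topic and are not discussed.

\section{Calculus on time scales}

We write $|\cdot|$ for the Euclidean norm and the induced operator norm, and $E$ for the
identity matrix. Vectors and matrices are real; in the complex case one only replaces
transposition by conjugate transposition. For the material of this section see [1].

\head{Definition 2.1.} A \emph{time scale} is a closed set $\T\subset\R$; we assume that
$0\in\T$ and $\sup\T=+\infty$. Put
\[
\T_s^+=\T\cap[s,\infty),\qquad \sigma(t)=\inf\{\tau\in\T:\tau>t\},\qquad \mu(t)=\sigma(t)-t .
\]
The time scale is \emph{syndetic} if $\mu$ is bounded on $\T_0^+$. Unless stated otherwise,
time variables belong to $\T_0^+$ and intervals are intersected with $\T$.

\head{Definition 2.2.} A function on $\T$ is \emph{rd-continuous} if it is continuous wherever
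$\mu=0$ and has finite left limits at the points that are not isolated from the left. It is
\emph{piecewise rd-continuous} if it is made of finitely many rd-continuous functions, used on
consecutive intervals $[r_i,r_{i+1})$ with $r_i\in\T$, the last interval being infinite.

\medskip
The derivative $x^\Delta(t)$ of a continuous function is $(x(\sigma(t))-x(t))/\mu(t)$ if
$\mu(t)>0$, and the usual derivative along $\T$ otherwise. We have
$(xy)^\Delta=x^\Delta y+(x+\mu x^\Delta)y^\Delta$. For $w\in C^1(\R)$ the function
\[
w^\Delta(t)=\int_0^1w'(t+\theta\mu(t))\,d\theta
\]
is rd-continuous. For real $\theta\ge0$ let $[\theta]$ be the largest point of $\T$ not
exceeding $\theta$. The $\Delta$-integral is $\int_s^tg(\tau)\,\Delta\tau=\int_s^tg([\theta])\,d\theta$,
so the dominated convergence theorem applies to it.

A linear system with piecewise rd-continuous coefficients has a unique continuous forward
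solution for any initial data; it is given by successive approximations in the corresponding
integral equation. For rd-continuous scalar $p$ with $1+\mu p>0$, the solution of $x^\Delta=px$,
$x(s)=1$, is denoted by $e_p(t,s)$. It is positive, and for $t\ge s$
\[
e_p(t,s)\le\exp\int_s^tp\,\Delta\tau,\qquad e_p\,e_q=e_{p+q+\mu pq}.
\tag{2.1}
\]

\head{Lemma 2.3 (Gr\"onwall's inequality) [1].} \emph{Let $v$ and $p\ge0$ be rd-continuous and
let $c$ be a constant. If $v(t)\le c+\int_s^tpv\,\Delta\tau$ on an interval starting at $s$, then
$v(t)\le c\,e_p(t,s)$ on that interval.}

\head{Definition 2.4.} A matrix function $A$ is \emph{regressive} if all matrices
$E+\mu(t)A(t)$ are invertible. It is \emph{uniformly regressive} if, moreover,
$|(E+\mu A)^{-1}|\le K$ for some constant $K$.

\medskip
Throughout the paper $A$ is bounded, rd-continuous and regressive. The fundamental matrix
$\Phi(t,s)$ is defined by $\Phi^\Delta=A\Phi$, $\Phi(s,s)=E$. It is invertible, and
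$\Phi(t,r)\Phi(r,s)=\Phi(t,s)$. Its inverse $\Psi(t)=\Phi(s,t)$ satisfies
$\Psi^\Delta=-\Psi(E+\mu A)^{-1}A$. If $A$ is uniformly regressive, we fix a common bound $b$
for $|A|$ and $|(E+\mu A)^{-1}A|$. Then Lemma 2.3 gives
\[
|\Phi(t,s)|\le e^{b|t-s|}\qquad\text{for all } t,s .
\tag{2.2}
\]

\section{Stability and the central upper exponent}

We study the systems
\begin{align*}
x^\Delta&=A(t)x, \tag{3.1}\\
x^\Delta&=(A(t)+B(t))x, \tag{3.2}\\
x^\Delta&=A(t)x+f(t,x). \tag{3.3}
\end{align*}
As usual, $f$ is continuous in $x$, and $f(t,x(t))$ is rd-continuous for continuous $x(t)$.

\head{Definition 3.1.} The zero solution is \emph{stable} if, for every initial time $s$ and
every $\varepsilon>0$, all solutions with sufficiently small $|x(s)|$ satisfy
$|x(t)|<\varepsilon$ for $t\ge s$. It is \emph{asymptotically stable} if these solutions also
tend to zero. The \emph{Lyapunov exponent} of a function $x$ is
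$\lambda[x]=\limsup_{t\to\infty}t^{-1}\log|x(t)|$.

\head{Definition 3.2.} The class $\mathcal F$ consists of the maps $f$ such that $f(t,0)=0$,
$\partial_xf(t,0)=0$, and $\partial_xf$ is uniformly continuous on $\T_0^+\times\{|x|<r\}$ for
some $r>0$.

\head{Definition 3.3.} An rd-continuous function $u$ with $1+\mu u>0$ is an \emph{upper
function} of (3.1) if, for some $C>0$,
\[
|\Phi(t,r)|\le C\,e_u(t,r)\qquad\text{for all } t\ge r\ge0 .
\tag{3.4}
\]
The \emph{central upper exponent} is
\[
\chi=\inf_u\,\limsup_{t\to\infty}\frac1t\log e_u(t,0),
\]
the infimum being taken over all upper functions.

\medskip
The condition $1+\mu u>0$ is no restriction, as one sees by taking $t=\sigma(r)$ in (3.4). For
uniformly regressive $A$ we have $|\chi|\le b$, by Lemma 2.3 and (2.2).

\head{Remark 3.4.} Formula (4.2) of [8] has $\int_0^tu\,\Delta\tau$ in place of
$\log e_u(t,0)$. Call the resulting number $\chi^*$. Then $\chi\le\chi^*$ by (2.1), with equality
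for $\T=\R$. The exponent actually used in [8] is $\chi$: it is the one computed in Example 4.6
there, and the one compared with the exponent of the embedding differential system. We prove
the stability theorem for both numbers. The instability theorems cannot hold for $\chi^*$, as
the next example shows.

\head{Example 3.5.} Take a scalar equation on $\T=\mathbb Z$. On the block $k^2\le t<(k+1)^2$
let $1+A(t)=4$ for even $k$, and $1+A(t)=1/8$ for odd $k$. Each value has density $1/2$. Let $u$
be an upper function. By the inequality of arithmetic and geometric means, the average of $1+u$
over an even block of length $L$ is at least $4C^{-1/L}$. On odd blocks $1+u>0$. Hence
$\chi^*\ge1$. However, if $|f(t,x)|\le|x|/16$, one step of (3.3) multiplies $|x|$ by at most
$65/16$ or $3/16$, respectively. The product of these numbers is less than $1$, so the zero
solution is asymptotically stable.

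\section{Stability. Gr\"onwall's inequality}

This direction is classical. We include it to make the criterion complete.

\head{Theorem 4.1.} \emph{Suppose that $A$ is uniformly regressive and $\chi<0$, or that
$\chi^*<0$. Then there is $\varepsilon>0$ such that the zero solution of $(3.3)$ is
asymptotically stable whenever $|f(t,x)|\le\varepsilon|x|$ for all $t$ and all $x$ in some ball
$|x|<r$.}

\head{Proof.} Let $u$ be an upper function, and let a solution $x$ stay in the ball on $[s,t)$.
Apply (3.4) to the variation of constants formula
\[
x(t)=\Phi(t,s)x(s)+\int_s^t\Phi(t,\sigma(\tau))f(\tau,x(\tau))\,\Delta\tau .
\]
For $v(t)=|x(t)|/e_u(t,s)$ and $p=C\varepsilon/(1+\mu u)$ this gives
$v(t)\le C|x(s)|+\int_s^tpv\,\Delta\tau$. By Lemma 2.3 and (2.1),
\[
|x(t)|\le C|x(s)|\,e_u(t,s)\,e_p(t,s)=C|x(s)|\,e_{u+C\varepsilon}(t,s).
\tag{4.1}
\]
If $A$ is uniformly regressive, then $C(1+\mu u)\ge|E+\mu A|\ge1/K$, so that
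$p\le C^2K\varepsilon$ and $e_p(t,s)\le\exp(C^2K\varepsilon(t-s))$. In any case,
$e_{u+C\varepsilon}(t,s)\le\exp\int_s^t(u+C\varepsilon)\,\Delta\tau$. Under either hypothesis we
can therefore choose $u$, and then $\varepsilon$, so that the right side of (4.1) decays
exponentially. If $|x(s)|$ is small, (4.1) excludes a first exit from the ball, and hence holds
for all $t\ge s$.\qed

\section{The envelope of perturbed solutions}

From now on $A$ is uniformly regressive. In this section we fix an initial time $s$ and a
vector $x_0\ne0$.

\head{Definition 5.1.} For $0<\delta\le1$, let $\mathcal P_\delta$ be the set of piecewise
rd-continuous matrix functions $B$ on $\T_s^+$ with $|B|\le\delta$. Let $x_B$ be the solution of
(3.2) with $x_B(s)=x_0$. The \emph{envelope} is the function
\[
M(t)=M_\delta(t)=\sup_{B\in\mathcal P_\delta}|x_B(t)|,\qquad t\ge s .
\]

For $s\le r\le t$ we have
\[
e^{-b(t-r)}M(r)\le M(t)\le e^{(b+1)(t-r)}M(r).
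\tag{5.1}
\]
The right inequality follows from Lemma 2.3. For the left one, switch $B$ off at time $r$ and
use (2.2). Since $M(s)=|x_0|$, the envelope is finite and positive, and $\log M$ is Lipschitz.

The following estimate is the heart of the proof.

\head{Lemma 5.2.} \emph{Let $\eta=\delta e^{-2b}/(2b+4)$. Then}
\[
\eta\,|\Phi(t,r)|\,M(r)\le M(t)\qquad\text{for all } t\ge r\ge s .
\tag{5.2}
\]

\head{Proof.} For $t<r+1$ this follows from (2.2) and (5.1), because $\eta\le e^{-2b}$.

Let $t\ge r+1$. Take $B\in\mathcal P_\delta$ with $y=x_B(r)\ne0$, and any vector $v$ with
$|v|\le\eta|y|$. Let $\varphi\in C^1(\R)$ vanish up to $r$, equal $1$ from $r+1$ on, and satisfy
$0\le\varphi'\le2$. Continue $x_B$ beyond $r$ by the nowhere vanishing function
\[
z(\tau)=\Phi(\tau,r)\bigl(y+\varphi(\tau)v\bigr).
\]
By the product rule,
\[
z^\Delta=Az+h,\qquad h=\varphi^\Delta\,(E+\mu A)\,\Phi(\tau,r)v .
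\]
For $\tau\ge r+1$ we have $h=0$. For $r\le\tau<r+1$ we use $0\le\varphi^\Delta\le2$,
$\mu\varphi^\Delta\le1$ and (2.2) to get
\[
|h|\le(2+b)e^b\eta|y|=\tfrac12\delta e^{-b}|y|\le\delta|z| .
\]
Thus $z$ solves (3.2) with the perturbation $hz^T/|z|^2$, which is rd-continuous and has norm at
most $\delta$. Switching from $B$ to this perturbation at time $r$ gives an element of
$\mathcal P_\delta$. Hence $|\Phi(t,r)(y+v)|=|z(t)|\le M(t)$. The same is true for $-v$, and so
\[
|\Phi(t,r)v|\le\tfrac12|\Phi(t,r)(y+v)|+\tfrac12|\Phi(t,r)(y-v)|\le M(t).
\]
Take the supremum over $v$, and then over $B$.\qed

\head{Definition 5.3.} A number $\gamma$ is \emph{admissible} if $\gamma<\chi$, or if
$\gamma=\chi$ and $\T$ is syndetic.

\head{Lemma 5.4.} \emph{If $\gamma$ is admissible, then $e^{-\gamma t}M_\delta(t)$ is unbounded.}

\head{Proof.} \textbf{1.} By (5.2), the envelope only has to be smoothed to produce an upper
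function. Extend $\log M$ to a Lipschitz function $m$ on $\R$, linearly across the gaps and by a
constant to the left of $s$. Put
\[
w(t)=\exp\int_t^{t+1}m(\theta)\,d\theta,\qquad u=w^\Delta/w .
\]
Then $w\in C^1(\R)$ and $\log w-m$ is bounded. The function $u$ is rd-continuous,
$1+\mu u=w(\sigma)/w>0$, and $e_u(t,r)=w(t)/w(r)$. So (5.2) gives (3.4) for $r\ge s$. As $[0,s]$
is compact and $\Phi(t,r)=\Phi(t,s)\Phi(s,r)$, it holds for all $r\ge0$ with a larger constant.
By the definition of $\chi$,
\[
\chi\le\lambda[w]=\lambda[M_\delta].
\]
This settles the case $\gamma<\chi$.

\textbf{2.} Let $\mu$ be bounded. For $B\in\mathcal P_{\delta/2}$ and $c>0$, the function
$e^{c(t-s)}x_B(t)$ solves (3.2) with the perturbation
\[
B+q\,\bigl(E+\mu(A+B)\bigr),\qquad q(t)=c\int_0^1e^{c\theta\mu(t)}\,d\theta .
\]
For a small $c$, independent of $B$, this perturbation lies in $\mathcal P_\delta$. Hence
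$M_\delta(t)\ge e^{c(t-s)}M_{\delta/2}(t)$. By part 1, $\lambda[M_\delta]\ge\chi+c$, which covers
$\gamma=\chi$.\qed

\section{Instability via the envelope}

We can now prove the converse of Theorem 4.1.

\head{Theorem 6.1.} \emph{Let $A$ be bounded, rd-continuous and uniformly regressive, and let
$\delta>0$.}
\begin{itemize}
\item[(i)] \emph{There is a continuous matrix function $B$, with $|B|\le\delta$ and $B(t)\to0$ as
$t\to\infty$, such that $(3.2)$ has a solution $x$ with $\lambda[x]\ge\chi$.}
\end{itemize}
\emph{Suppose in addition that $\chi>0$, or that $\chi\ge0$ and $\T$ is syndetic.}
\begin{itemize}
\item[(ii)] \emph{The function $B$ in {\rm(i)} can be chosen so that $(3.2)$ is unstable.}
\item[(iii)] \emph{There is a continuous $f:\T_0^+\times\R^n\to\R^n$ of class $\mathcal F$, with
$\partial_xf$ uniformly continuous on the whole domain, such that the zero solution of $(3.3)$
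is unstable.}
\end{itemize}

Part (i) is the time scale form of Millionshchikov's theorem. Part (ii) contains Theorems 6.1
and 6.3 of [8], and part (iii) is Theorem 6.4 of [8]. The additional hypothesis says exactly
that $0$ is admissible. All three parts follow by repeated use of one lemma.

\head{Lemma 6.2.} \emph{Let $\gamma$ be admissible, $s\in\T_0^+$, $x_0\ne0$, $0<\delta\le1$ and
$R>0$. Then there are a time $t>s+1$ and a continuous $B$, vanishing outside $(s,t)$ and with
$|B|\le\delta$, such that the solution of $(3.2)$ with $x(s)=x_0$ satisfies
$|x(t)|>Re^{\gamma t}$.}

\head{Proof.} Pick $s'\in\T$ with $s'\ge s+1$, and apply Lemma 5.4 to the initial time $s'$ and
the vector $\Phi(s',s)x_0$. We obtain $t>s'$ and a piecewise rd-continuous $B$ with
$|B|\le\delta$, which we set equal to zero outside $[s',t)$, such that the solution with
$x(s)=x_0$ satisfies $|x(t)|>Re^{\gamma t}$. To make $B$ continuous, consider the forward averages
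\[
B^j(\tau)=j\int_\tau^{\tau+1/j}B([\theta])\,d\theta,\qquad j=1,2,\dots
\]
They are continuous, bounded by $\delta$, and vanish outside $(s,t)$. They converge to $B$ at
every point of $\T_0^+$. Indeed, $B^j(\tau)=B(\tau)$ when $\mu(\tau)\ge1/j$, and $B$ is continuous
from the right where $\mu=0$. By Lemma 2.3 and dominated convergence, the corresponding
solutions $x^j$ satisfy
\[
|x^j(t)-x(t)|\le e^{(b+1)(t-s)}\int_s^t|B^j-B|\,|x|\,\Delta\tau\to0 .
\]
So $B^j$ has the required properties for large $j$.\qed

\head{Proof of Theorem 6.1.} We may assume that $\delta\le1$. Put $s_0=0$.

\textbf{1.} \emph{Parts} (i) \emph{and} (ii). Choose admissible numbers $\gamma_k\to\chi$; under
the additional hypothesis choose them nonnegative. Start from any $x(0)\ne0$. Given $s_{k-1}$
and $x(s_{k-1})\ne0$, Lemma 6.2 yields $s_k>s_{k-1}+1$ and a continuous $B_k$, vanishing outside
$(s_{k-1},s_k)$, such that $|B_k|\le2^{-k}\delta$ and the solution continued by means of $B_k$
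satisfies
\[
|x(s_k)|>k\,e^{\gamma_ks_k}.
\]
Then $B=\sum_kB_k$ proves (i). If all $\gamma_k\ge0$, the solution $x$ is unbounded. So are its
arbitrarily small nonzero multiples, which proves (ii).

\textbf{2.} \emph{Part} (iii). Put $\rho_0=1$. Given $s_{k-1}$ and $\rho_{k-1}>0$, take a nonzero
solution $x_k$ of (3.1) so small that $|x_k|\le\rho_{k-1}$ on $[0,s_{k-1}]$. Lemma 6.2 with
$\gamma=0$ yields $s_k>s_{k-1}+1$ and a continuous $B_k$, vanishing outside $(s_{k-1},s_k)$, such
that $|B_k|\le2^{-k}$ and $x_k$, continued by means of $B_k$, satisfies $|x_k(s_k)|>1$. By forward
uniqueness $x_k$ has no zeros on $[0,s_k]$. Put
\[
\rho_k=\tfrac12\min_{[0,s_k]}|x_k|,\qquad\text{so that}\qquad 0<\rho_k\le\rho_{k-1}/2 .
\]
Fix a smooth $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and define
\[
f(t,x)=\sum_{k\ge1}\psi\bigl(|x|/\rho_k\bigr)\,B_k(t)\,x .
\]
The sum is locally finite, so $f$ is continuous. For each $t$ it vanishes near $x=0$. The Jacobi
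matrix of the $k$-th term is bounded by $2^{-k}(1+2\max|\psi'|)$. It is also uniformly
continuous, since $B_k$ has compact support and $\psi'$ vanishes outside $[1,2]$. Hence
$\partial_xf$ is uniformly continuous, and $f\in\mathcal F$.

For $t\le s_{k-1}$ we have $f(t,x_k(t))=0$, because $|x_k(t)|\le\rho_i$ for all $i<k$. For
$s_{k-1}<t\le s_k$ we have $f(t,x_k(t))=B_k(t)x_k(t)$, because $|x_k(t)|\ge2\rho_k$. Thus $x_k$
solves (3.3) on $[0,s_k]$. Since $|x_k(0)|\le2^{1-k}$ and $|x_k(s_k)|>1$, the zero solution is
unstable.\qed

\head{Remark 6.3.} In part (i) we in fact have $\lambda[x]=\chi$. Indeed, $B\to0$, so (4.1)
applies to $f=Bx$ with any $u$ and any $\varepsilon$, provided that $s$ is large.

\head{Remark 6.4.} The matrix $A+B$ in Theorem 6.1 can be made uniformly regressive. It is
enough to have
\[
\mu\,|(E+\mu A)^{-1}B|\le1/2 .
\tag{6.1}
\]
On a syndetic time scale this is automatic for small $\delta$. Otherwise, take
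$\delta\le1/(2K)$ and add (6.1) to the definition of $\mathcal P_\delta$. The perturbation built in
Lemma 5.2 satisfies (6.1), since for it the left side is at most $2e^{2b}\eta\le1/2$. Part 2 of
Lemma 5.4 is not needed in this case. The averages in Lemma 6.2 satisfy (6.1) as well: they
equal $B$ where $\mu\ge1$, and the condition is automatic where $\mu<1$.

\end{document}
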